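\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ly}{\langle y\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Sharp Harnack-type inequalities on a half ball]{Sharp Harnack-Type Inequalities for Prescribed Scalar and Mean Curvature on a Half Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J60, 35B45, 53C21}

\begin{document}

\begin{abstract}
We study positive solutions of $\Delta u+K(x)u^{(n+2)/(n-2)}=0$ in a half ball of $\R^n$, $n\ge4$, with $\partial_nu=c(x)u^{n/(n-2)}$ on the flat boundary. Gluck, Guo and Zhang bounded $\sup u\cdot\inf u$ when $K$ is flat of order $n-2$ and independent of $x_n$, and $c$ is a constant below a small threshold. We remove the threshold, allow $c$ to vary and $K$ to depend on $x_n$, and replace interior flatness by a lower bound on $\Delta K$. For every order $\beta\in(\frac{n-2}2,n-2]$ we obtain
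\[
(\sup u)^{\frac{2\beta}{n-2}-1}\,\inf u\le C,
\]
together with an energy estimate when $\beta=n-2$. The exponent and the lower limit for $\beta$ are optimal. Our condition on $\partial_nK$ cannot be omitted, and for nondegenerate coefficients we determine exactly when the $\sup\cdot\inf$ inequality holds at all scales.
\end{abstract}
\maketitle

\section{Introduction}

Compactness questions for the Yamabe problem, and for the problem of prescribing curvature in a conformal class, lead to the study of solutions that concentrate into bubbles. When the manifold has a boundary, one prescribes the mean curvature of the boundary along with the scalar curvature. The local model is
\begin{equation}\label{main}
\begin{cases}
\Delta u+K(x)u^{\frac{n+2}{n-2}}=0,\quad u>0&\text{in }B_1^+\subset\R^n_+,\\
\partial_nu=c(x)u^{\frac n{n-2}}&\text{on }B_1\cap\partial\R^n_+ .
\end{cases}
\end{equation}
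The metric $u^{4/(n-2)}|dx|^2$ then has scalar curvature $\frac{4(n-1)}{n-2}K$ and mean curvature $-\frac2{n-2}c$. The basic local estimates are the Harnack-type inequality
\begin{equation}\label{har}
\sup_{B_{1/3}^+}u\cdot\inf_{B_{2/3}^+}u\le C
\end{equation}
and the energy estimate
\begin{equation}\label{energy}
\int_{B_{1/2}^+}\big(|\nabla u|^2+u^{\frac{2n}{n-2}}\big)\le C .
\end{equation}

Without boundary, \eqref{har} is due to Schoen for constant $K$. Chen and Lin \cite{CL1} proved it under the flatness condition
\begin{equation}\label{flat}
|\nabla^jK|\le C_0|\nabla K|^{\frac{n-2-j}{n-3}},\qquad j=1,\dots,n-2,
\end{equation}
which is of the kind introduced by Li \cite{Li}. With boundary, Li and Zhang \cite{LZ} treated constant $K$ and $c$. Guo and Zhang \cite{GZ} extended their energy estimate to other autonomous nonlinearities, and Zhang \cite{Z} treated variable coefficients for $n=3$. Recently Batista and Joaquim \cite{BJ} obtained the inequality for $K=1$, $c=0$ on manifolds with nonnegative Ricci curvature and convex boundary.

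For variable $K$ and $n\ge4$, the closest result to ours is that of Gluck, Guo and Zhang \cite{GGZ}. They prove \eqref{har} and \eqref{energy} when $K>0$ satisfies \eqref{flat}, $K$ does not depend on $x_n$, and $c$ is a constant less than a small $\epsilon>0$. We weaken each of these three assumptions.

Throughout, $n\ge4$, $x=(x',x_n)$ and $\Sigma=\overline{B_1}\cap\partial\R^n_+$. The operators $\nabla'$ and $\Delta'$ act in $x'$. Given constants $k>0$ and $\gamma\in\R$, let $U$ be a positive solution of \eqref{main} on all of $\R^n_+$ with $K=k$, $c=\gamma$. Define
\[
\mu(k,\gamma)=\frac n{n-1}\,\frac{\int_{\partial\R^n_+}U^{2(n-1)/(n-2)}}{\int_{\R^n_+}U^{2n/(n-2)}},
\qquad Y=\nabla'K-\mu(K,c)\nabla'c\quad\text{on }\Sigma .
\]
By \eqref{bubble} below, $\mu$ is smooth, positive and independent of the choice of $U$. The field $Y$ is proportional to the gradient of the energy of a boundary bubble; compare \cite{ALM}. If $c$ is constant, then $Y=\nabla'K$.

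Fix $\Lambda\ge1$ and $\frac{n-2}2<\beta\le n-2$. We write $C^\beta=C^{\ell,\beta-\ell}$, where $\ell$ is the largest integer less than $\beta$. Our first two assumptions are these.
\begin{itemize}
\item[(H1)] $K\ge1/\Lambda$ and $\|K\|_{C^\beta}\le\Lambda$. Either $\|c\|_{C^\beta}\le\Lambda$, or $c$ is a constant in $(-\infty,\Lambda]$.
\item[(H2)] $\partial_nK\ge-\Lambda|Y|$ on $\Sigma$.
\end{itemize}
If $\beta\le2$, nothing else is required. If $\beta>2$, we also assume that there are $\Lambda$-Lipschitz functions $\rho,\sigma\ge0$ on $\overline{B_1^+}$ with the following properties, where $s_\pm=\max(\pm s,0)$.
\begin{itemize}
\item[(H3)] $\rho^{\beta-1}\le\Lambda|\nabla K|$ and $\Delta K\ge-\Lambda\rho^{\beta-2}$ in $B_1^+$.
\item[(H4)] $\sigma^{\beta-1}\le\Lambda(|Y|+|\partial_nK|)$ on $\Sigma$, and
\[
(\Delta'K)_-+|\nabla\partial_nK|\le\Lambda\sigma^{\beta-2}\ \text{ in }B_1^+,\qquad
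(\Delta'c)_++|\nabla'c|^2\le\Lambda\sigma^{\beta-2}\ \text{ on }\Sigma .
\]
If $\partial_nK$ is negative somewhere on $\Sigma$, then also $|\nabla^2K|\le\Lambda\sigma^{\beta-2}$ in $B_1^+$ and $|\nabla'^2c|\le\Lambda\sigma^{\beta-2}$ on $\Sigma$.
\end{itemize}
For $x_0\in\overline{\R^n_+}$ put $B^+(x_0,r)=B(x_0,r)\cap\overline{\R^n_+}$.

\begin{thm}\label{T1}
Assume (H1), (H2) and, if $\beta>2$, (H3), (H4). Let $\theta=\frac{2\beta}{n-2}-1$. There is $C=C(n,\beta,\Lambda)$ such that every positive solution of \eqref{main} on a set $B^+(x_0,3r)\subset B_1$ satisfies
\begin{equation}\label{P}
\Big(r^{\frac{n-2}2}\sup_{B^+(x_0,r)}u\Big)^{\theta}\Big(r^{\frac{n-2}2}\inf_{B^+(x_0,2r)}u\Big)\le C .
\end{equation}
In particular, \eqref{har} holds if $\beta=n-2$.
\end{thm}

\begin{coro}\label{C1}
If the hypotheses of Theorem \ref{T1} hold with $\beta=n-2$, then all solutions of \eqref{main} satisfy \eqref{energy} with $C=C(n,\Lambda)$.
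\end{coro}

Here are some special cases. In each we assume (H1) and enlarge $\Lambda$ if necessary.
\begin{enumerate}
\item Let $c$ be constant, and assume only the case $j=2$ of \eqref{flat}. Then (H3) and (H4) hold with $\beta=n-2$ and $\rho=\sigma=|\nabla K|^{1/(n-3)}$. So the theorem of \cite{GGZ} holds for \emph{every} constant $c$, and independence of $x_n$ can be replaced by $\partial_nK\ge-\Lambda|\nabla'K|$ on $\Sigma$.
\item If $n=4$, then \eqref{har} and \eqref{energy} hold for all $K,c\in C^{1,1}$ that satisfy (H2). If $n=5$, the same assumptions give \eqref{P} with $\theta=1/3$.
\item Let $c$ be constant. Every subharmonic $K=K(x')$ is allowed, with $\rho=\sigma=0$. So is $K=3+x_1^2-x_2^2-\frac1n|x'|^{n-2}$, with $\beta=n-2$ and $\rho=\sigma=|x'|$. For $n\ge5$ this function is not subharmonic and violates \eqref{flat}.
\item Let $K$ be constant and let $c$ satisfy the case $j=2$ of \eqref{flat}. One can take $\beta=n-2$, $\rho=0$ and $\sigma=|\nabla'c|^{1/(n-3)}$.
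\end{enumerate}

The next theorem shows the limits of such results. For fixed $K$ and $c$, we say that \eqref{P} \emph{fails} for an exponent $\theta$ if its left side is unbounded as $x_0$, $r$ and $u$ vary.

\begin{thm}\label{T2}
\begin{itemize}
\item[(a)] Let $K=2-|x'|^\beta$ and let $c$ be constant. If $\frac{n-2}2<\beta\le n-2$, then Theorem \ref{T1} applies, and \eqref{P} fails for every $\theta>\frac{2\beta}{n-2}-1$, even with $x_0=0$ and $r=\frac13$. If $1<\beta\le\frac{n-2}2$, then \eqref{P} fails for every $\theta>0$.
\item[(b)] Let $K>0$ and $c$ be of class $C^2$. If $Y=0$ and $\partial_nK<0$ at a point of $\Sigma\cap B_1$, then \eqref{P} fails for every $\theta>0$.
\item[(c)] Let $n\ge5$ and $0<K\in C^3$. If $\nabla K=0$ and $\Delta K<0$ at an interior point, then \eqref{P} fails for $\theta=1$.
\item[(d)] Let $K=2-x_n^{n-2}$ and let $c$ be constant. The best constant in \eqref{har} is finite, but tends to infinity as $c\to+\infty$.
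\end{itemize}
\end{thm}

By (b) and scaling, \eqref{har} has no uniform constant over the functions $K=2-sx_n$, $0<s\le1$, even for $c=0$. These functions satisfy \eqref{flat} uniformly. Thus the assumption of \cite{GGZ} on $x_n$ cannot simply be deleted. We do not claim that (H2)--(H4) are necessary for each degenerate pair $(K,c)$. For nondegenerate pairs, however, the two theorems give a complete answer.

\begin{coro}\label{C2}
Let $K>0$ and $c$ be smooth on $\overline{B_1^+}$ and $\Sigma$, with $\nabla K\ne0$ on $\partial B_1^+$ and $Y\neq0$ on $\Sigma\cap\partial B_1$. Suppose that $\partial_nK\ne0$ at the zeros of $Y$ and $\Delta K\ne0$ at the zeros of $\nabla K$. Then \eqref{P} holds with $\theta=1$ if and only if $\partial_nK>0$ at every zero of $Y$ and, when $n\ge5$, $\Delta K>0$ at every zero of $\nabla K$.
\end{coro}

The exponent in Theorem \ref{T1} already occurs in the analysis by Chen and Lin \cite{CL2} of interior blow-up at critical points of exact order $\beta$. Interior inequalities with fractional exponents in low dimensions were obtained by Bahoura \cite{Ba}. The sign of $\partial_nK$ also governs the boundary clusters of Ahmedou and Ben Ayed \cite{AB}.

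Our proof does not use moving spheres. Following Druet \cite{D}, we consider the largest ball on which the solution is comparable to one bubble. At that scale the solution has a positive regular part, which we estimate by a local form of Obata's identity \cite{O}. Escobar \cite{E} used this identity on manifolds with boundary. The favorable role of $\Delta K\ge0$ in such identities goes back to Gidas and Spruck \cite{GS}. It is used for the critical equation without boundary in the recent preprint \cite{Sub}, and we claim no novelty for the interior subharmonic case. The main new step is to bound the gradients of the coefficients by the nonnegative terms of the identity. This allows the terms of unfavorable sign to be absorbed.

Section \ref{S2} sets up the blow-up argument. Section \ref{S3} proves a pointwise estimate near a blow-up point. Theorem \ref{T1} is deduced from it in Section \ref{S4}, and Corollary \ref{C1} in Section \ref{S5}. Section \ref{S6} proves Theorem \ref{T2} and Corollary \ref{C2}. The Appendix treats the linearized equation.

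We use the notation
\[
m=\tfrac{n-2}2,\qquad p=\tfrac{n+2}{n-2},\qquad q=\tfrac n{n-2},\qquad \ly=1+|y|,
\]
so that $\beta=m(1+\theta)$ in Theorem \ref{T1}. Solutions are of class $C^2$ up to the flat boundary. Along a sequence indexed by $i$, constants $C$ are independent of $i$, and we pass to subsequences freely. We use standard elliptic estimates, including the Harnack inequality up to the boundary for linear Robin problems with bounded coefficients (see the appendix of \cite{HL1}).

\section{Rescaling and Selection}\label{S2}

Let $\HH$ be $\R^n$ or $\R^n_+$, and consider
\begin{equation}\label{veq}
\Delta v+kv^p=0\ \text{ in }\HH,\qquad\partial_nv=\gamma v^q\ \text{ on }\partial\HH .
\end{equation}
If $\HH=\R^n_+$, a vector is called \emph{tangential} when its last component is zero, and we write $\nabla_T=\nabla'$, $\Delta_T=\Delta'$. If $\HH=\R^n$, all vectors are tangential, $\nabla_T=\nabla$, $\Delta_T=\Delta$, $\gamma=0$, and boundary integrals are omitted.

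Suppose that $k=k_0$ and $\gamma=\gamma_0$ are constants, with $k_0>0$ or $k_0=0>\gamma_0$. By Caffarelli, Gidas and Spruck \cite{CGS} and Li and Zhu \cite{LZhu}, the positive solutions of \eqref{veq} are exactly the \emph{bubbles}
\begin{equation}\label{bubble}
U=F^{-m},\qquad F=\alpha|y-\xi|^2-\frac{\gamma_0}my_n+\frac1{2n\alpha}\Big(\frac{k_0}m+\frac{n\gamma_0^2}{2m^2}\Big),
\end{equation}
where $\alpha>0$ and $\xi$ is tangential. We put $a=\alpha^{-m}=\lim_{|y|\to\infty}|y|^{n-2}U(y)$.

Let $(K_i,c_i)$ satisfy the hypotheses of Theorem \ref{T1} with fixed $\beta$ and $\Lambda$. A \emph{blow-up sequence} consists of corresponding solutions $u_i$ on sets $B^+(x_i,d_i)\subset B_1$ such that, for some constant $A$,
\begin{equation}\label{blow}
M_i=u_i(x_i),\qquad u_i\le AM_i\ \text{ on }B^+(x_i,d_i),\qquad d_i^mM_i\to\infty .
\end{equation}

Such sequences come from Schoen's selection process. Suppose that $u_i$ is a solution on $B^+(z_i,3r_i)$, that $N_i=\sup_{B^+(z_i,r_i)}u_i$, and that $r_i^mN_i\to\infty$. Let $x_i$ maximize $(2r_i-|x-z_i|)^{n-2}u_i(x)$ on $B^+(z_i,2r_i)$, and let $d_i=r_i-\frac12|x_i-z_i|$. Since $d_i\le r_i$, we have
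\begin{equation}\label{select}
d_i^{\,s}M_i\ge2^{2-n}r_i^{\,s}N_i\qquad(0\le s\le n-2),
\end{equation}
and \eqref{blow} holds with $A=2^{n-2}$.

Given a blow-up sequence, put $T_i=x_{in}M_i^{1/m}$. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $T_i\to\infty$.} Set $\bar x_i=x_i$, $\tau_i=1$, $H_i=\{y_n>-T_i\}$ and $\HH=\R^n$.

\noindent\emph{Case 2: $T_i$ is bounded.} Set $\bar x_i=(x_i',0)$ and $H_i=\HH=\R^n_+$. Let $\tau_i=1$ if the $c_i$ are bounded, and $\tau_i=c_i^{-2}$ if they are constants tending to $-\infty$.

\smallskip
In both cases define
\begin{gather*}
\varepsilon_i=\sqrt{\tau_i}\,M_i^{-1/m},\qquad S_i=\frac{d_i}{2\varepsilon_i},\qquad t_i=\tau_i\varepsilon_i^\beta,\\
v_i(y)=M_i^{-1}u_i(\bar x_i+\varepsilon_iy),\qquad k_i(y)=\tau_iK_i(\bar x_i+\varepsilon_iy).
\end{gather*}
In Case 2 let $\gamma_i(y)=\sqrt{\tau_i}\,c_i(x_i'+\varepsilon_iy')$, a function independent of $y_n$. Then $S_i\to\infty$ and $v_i\le A$ on $B_{S_i}\cap H_i$. The function $v_i$ solves \eqref{veq} there, with coefficients $k_i,\gamma_i$. In Case 1, the only boundary information we use is $\partial_nv_i\le\Lambda v_i^q$ on $\partial H_i$.

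\begin{lem}\label{conv}
We have $|x_i-\bar x_i|\le C\varepsilon_i$, and $v_i$ converges to a bubble $U$ in $C^2_{\rm loc}(\overline\HH)$.
\end{lem}

\begin{proof}
The first assertion needs proof only in Case 2 with $c_i\to-\infty$, where $\gamma_i=-1$. Suppose that $s_i=x_{in}/\varepsilon_i\to\infty$, and put $\tilde v_i(y)=v_i(s_iy)$. Since $\tau_is_i^2=T_i^2$ is bounded, on $B_4^+$ we have
\[
\tilde v_i\le A,\qquad 0\le-\Delta\tilde v_i\le C\tilde v_i,\qquad \tilde v_i(e_n)=1,
\]
and $\partial_n\tilde v_i=-s_i\tilde v_i^q$ on the flat boundary. The Harnack inequality gives $\tilde v_i\ge1/C$ on $B(e_n,\frac12)$. The even extension of $\tilde v_i$ is superharmonic, so $\tilde v_i\ge1/C$ on $B_2^+$. For a radial cutoff $\zeta\ge0$ supported in $B_2$, Green's formula gives
\[
s_i\int_{\partial\HH}\zeta\tilde v_i^q\le-\int_\HH\tilde v_i\Delta\zeta\le C,
\]
a contradiction.

Thus $v_i=1$ at a bounded sequence of points. Elliptic estimates, the strong maximum principle and the classification give the second assertion.
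\end{proof}

We also need a lower bound. Barriers with a shifted pole are used in the same way in \cite{LZ,GGZ}.

\begin{lem}\label{barrier}
Let $H=\{y_n>-T\}$, $z\in\overline H$ and $0<\lambda\le S/8$. Let $v>0$ be superharmonic in $B(z,S)\cap H$ and $C^1$ up to $\partial H$, where $\partial_nv\le\Lambda v^q$. If $v\ge\delta\lambda^{-m}$ on $B(z,\lambda)\cap H$, then
\[
v(y)\ge C(n,\Lambda,\delta)^{-1}\lambda^m(\lambda+|y-z|)^{2-n}\qquad\text{on }B(z,S/4)\cap H .
\]
\end{lem}

\begin{proof}
Put $\hat z=z+\frac\lambda2e_n$ and $\varphi=\eta\lambda^m\big(|y-\hat z|^{2-n}-(S/2)^{2-n}\big)$, with $\eta>0$ small. Then $\varphi\le v$ on both spherical parts of the boundary of $H\cap\{\lambda/2<|y-\hat z|<S/2\}$. A negative minimum of $v-\varphi$ in this region would therefore be attained on $\partial H$. At such a point,
\[
0\le\partial_n(v-\varphi)\le(\Lambda\eta^q-m\eta)\lambda^{n/2}|y-\hat z|^{-n},
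\]
which is impossible for small $\eta$. Hence $v\ge\varphi$, and the lemma follows.
\end{proof}

\section{Decay Near a Blow-up Point}\label{S3}

\begin{thm}\label{T3}
Every blow-up sequence has a subsequence for which, with some $\delta\in(0,1)$ and $C>0$,
\[
u_i(x)\le CM_i\Big(1+\frac{|x-x_i|}{\varepsilon_i}\Big)^{2-n}\qquad\text{if }\ |x-x_i|\le\delta\min\big\{d_i,\ \varepsilon_i^{1-\frac\beta{n-2}}\big\}.
\]
\end{thm}

Let $R_i$ be the largest $R\le S_i$ such that $v_i\le2U$ on $B_R\cap\HH$ and, in Case 1, $R\le T_i/2$. By Lemma \ref{conv}, $R_i\to\infty$. Since $t_i\le\varepsilon_i^\beta$, Theorem \ref{T3} holds unless
\begin{equation}\label{contra}
R_i=o(S_i)\qquad\text{and}\qquad t_i=o(R_i^{2-n}).
\end{equation}
We assume \eqref{contra} for the rest of this section and derive a contradiction. Lemma \ref{barrier} and Schauder estimates on annuli give
\begin{equation}\label{vb}
v_i\ge C^{-1}\ly^{2-n},\qquad|\nabla^jv_i|\le C\ly^{2-n-j}\quad(j=0,1,2)\qquad\text{on }B_{R_i/2}\cap\HH .
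\end{equation}

\subsection{Positivity of the Regular Part}

\begin{lem}\label{regular}
The functions $w_i(z)=R_i^{n-2}v_i(R_iz)$ converge in $C^2_{\rm loc}((B_1\cap\overline\HH)\setminus\{0\})$ to $a|z|^{2-n}+h(z)$, where $h$ is harmonic in $B_1$ and $h(0)>0$.
\end{lem}

\begin{proof}
The function $w_i$ solves \eqref{veq} with coefficients $R_i^{-2}k_i(R_iz)$ and $R_i^{-1}\gamma_i(R_iz)$, and $w_i\le C|z|^{2-n}$ in $B_1\cap\HH$. Its limit, reflected evenly in Case 2, is therefore $a'|z|^{2-n}+h$ with $h$ harmonic in $B_1$. The flux of $\nabla w_i$ through $\partial B_{1/2}\cap\HH$ equals
\[
-\int_{B_{R_i/2}\cap\HH}k_iv_i^p+\int_{B_{R_i/2}\cap\partial\HH}\gamma_iv_i^q .
\]
By dominated convergence this tends to the flux of $\nabla U$ at infinity. Hence $a'=a$.

We next extend the limit to $\R^n$. Write $R_i^{-1}H_i=\{z_n>-l_i\}$, so that $l_i\ge2$ in Case 1 and $l_i=0$ in Case 2. Reflect $w_i$ evenly across $\{z_n=-l_i\}$. It is then defined on $B_{S_i/R_i}$, and these balls exhaust $\R^n$. On the upper side of the hyperplane, $\partial_nw_i\le\Lambda R_i^{-1}w_i^q$. So for every $L>0$ the function
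\[
\min(w_i,L)-\Lambda L^qR_i^{-1}\big(|z_n+l_i|-l_i\big)
\]
is superharmonic, and its second term tends to zero locally uniformly. Locally bounded families of superharmonic functions are precompact in $L^1_{\rm loc}$. A diagonal argument in $L$ shows that $w_i$ converges almost everywhere to an increasing limit $w$ of nonnegative superharmonic functions. As $w$ is finite in $B_1\setminus\{0\}$, it is superharmonic on $\R^n$. By the Riesz decomposition, $w-a|z|^{2-n}$ is a nonnegative superharmonic extension of $h$ to $\R^n$.

Suppose that $h(0)=0$. Then $w\equiv a|z|^{2-n}$. In Case 1 this forces $l_i\to\infty$, since otherwise $w$ would have a reflected pole. In both cases, the maximality of $R_i$ now gives $z_i\in\overline\HH$ with $|z_i|=1$ and $v_i(R_iz_i)=2U(R_iz_i)$. Thus $w_i(z_i)\to2a$. Let $y_i$ maximize
\[
\big(R_i/2-|y-R_iz_i|\big)^mv_i(y)\qquad\text{over }B(R_iz_i,R_i/2)\cap\overline\HH .
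\]
In Case 1 this ball does not meet $\partial H_i$.

If the maxima are bounded, then on $B(z_i,\frac14)\cap\HH$ the function $w_i$ solves a linear problem with bounded coefficients. By the Harnack inequality and H\"older estimates, $w_i$ converges uniformly near $z_\infty=\lim z_i$. This gives $w(z_\infty)=2a$, a contradiction.

If the maxima tend to infinity, put $\lambda_i=v_i(y_i)^{-1/m}$. Then $\lambda_i=o(R_i)$ and $v_i\le2\lambda_i^{-m}$ on $B(y_i,2\lambda_i)\cap\HH$. By the Harnack inequality, $v_i\ge\lambda_i^{-m}/C$ on $B(y_i,\lambda_i)\cap\HH$. Moreover $\lambda_i^m\ge1/A$, because $v_i\le A$. Lemma \ref{barrier} with $S=S_i/2$ yields $w\ge C^{-1}|z-y_\infty|^{2-n}$ on $\HH$, where $y_\infty=\lim y_i/R_i\ne0$. This is again a contradiction.
\end{proof}

\subsection{An Integral Identity}

From now on we omit the index $i$. Set $\varrho(y)=\varepsilon^{-1}\rho(\bar x+\varepsilon y)$ in Case 1 and $\varrho(y)=\varepsilon^{-1}\sigma(\bar x+\varepsilon y)$ in Case 2. If $\beta\le2$, set $\varrho=0$ instead. The function $\varrho$ is $\Lambda$-Lipschitz. Let $\kappa=\partial_nk(0)$ in Case 2. In Case 1 let $\kappa=0$, and omit all terms below that are written with $\partial_nk$. Define
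\[
\omega=t(1+\varrho(0))^{\beta-2},\qquad G=\omega+\kappa_-,\qquad \mathcal Y=\nabla_Tk-\mu(k,\gamma)\nabla_T\gamma .
\]
Then $t\le\omega\le G$. The hypotheses bound $\rho$ and $\sigma$, so $G\to0$. Recall that $\gamma$ is constant whenever $\tau\ne1$.

After rescaling, the hypotheses give $|\nabla k|+|\nabla\gamma|\le C\varepsilon$ and the following bounds on $B_R\cap\overline\HH$:
\begin{gather}
|\partial_nk-\kappa|\le C\omega\ly^{n-3},\qquad|\nabla\gamma|^2\le C\omega\ly^{n-4},\qquad\kappa_-\le\Lambda|\mathcal Y(0)|,\label{h1}\\
(\Delta_Tk)_-+|\nabla\partial_nk|+(\Delta_T\gamma)_+\le C\omega\ly^{n-4}\qquad\text{if }\beta>2,\label{h2}\\
|\nabla k-\nabla k(0)|+|\nabla\gamma-\nabla\gamma(0)|\le C\omega\ly^{n-3}\qquad\text{if }\beta\le2\text{ or }\kappa<0.\label{h3}
\end{gather}
For $\beta\le2$ these use only (H1), (H2) and $\varepsilon^2\le\varepsilon^\beta$.

Put $f=v^{-1/m}$ and $E=E_f=\nabla^2f-\frac1n(\Delta f)I$. Then
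\begin{equation}\label{feq}
f\Delta f-\frac n2|\nabla f|^2=\frac km,\qquad\partial_nf=-\frac\gamma m\ \text{ on }\partial\HH .
\end{equation}
By \eqref{vb}, $f\ge\ly^2/C$ and $|\nabla^jf|\le C\ly^{2-j}$ for $j\le2$ on $B_{R/2}\cap\HH$. Since $\beta>1$, $f$ is $C^3$ in the interior. Differentiating \eqref{feq} gives $f\nabla\Delta f=nE\nabla f+\nabla k/m$. As $\operatorname{div}E=\frac{n-1}n\nabla\Delta f$, we obtain
\begin{equation}\label{div}
\operatorname{div}(f^{1-n}E)=\frac{n-1}{nm}f^{-n}\nabla k .
\end{equation}

Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi(y)=\chi_0(|y|/(\eta R))$, where $\eta\in(0,\frac18)$ will be fixed in the next proof. Let $X$ be a $C^1$ vector field with $X_n=0$ on $\partial\HH$. On $\partial\HH$ we have $E(X,e_n)=-X\cdot\nabla\gamma/m$. Testing \eqref{div} with $\chi X$ therefore gives
\begin{multline}\label{id}
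\int_\HH\chi f^{1-n}E:\nabla X+\frac{n-1}{nm}\int_\HH\chi f^{-n}X\cdot\nabla k-\frac1m\int_{\partial\HH}\chi f^{1-n}X\cdot\nabla\gamma\\
=-\int_\HH f^{1-n}E(X,\nabla\chi).
\end{multline}

\begin{prop}\label{obata}
We have $R^{2-n}+|\kappa|+\int_{B_1\cap\HH}|E|^2\le CG$. If $\beta>2$, then also
\[
\int_{B_1\cap\HH}|\Delta_Tk|+\int_{B_1\cap\partial\HH}|\Delta_T\gamma|\le CG .
\]
\end{prop}

\begin{proof}
We take $X=\nabla f+\frac\gamma me_n$ in \eqref{id} and begin with the right side. The part $\frac\gamma me_n$ contributes $O(R^{1-n})$. By Lemma \ref{regular}, $R^{-2}f(Rz)$ converges to
\[
g=(a|z|^{2-n}+h)^{-1/m}=a^{-1/m}\Big(|z|^2-\frac{h(0)}{ma}|z|^n+O(|z|^{n+1})\Big),
\]
and this expansion can be differentiated twice. Hence $R^{n-2}$ times the right side of \eqref{id} tends to
\[
\int_1^2(-\chi_0'(s))\Psi(\eta s)\,ds,\qquad\text{where }\ \Psi(s)=\int_{\partial B_s\cap\HH}g^{1-n}E_g\Big(\nabla g,\frac z{|z|}\Big).
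\]
The radial component of the trace-free Hessian of $|z|^n$ is $(n-1)(n-2)|z|^{n-2}$. So $\Psi(s)=-C_1h(0)+O(s)$ with $C_1>0$. We fix $\eta$ so small that $\Psi<0$ on $(0,2\eta]$. The right side of \eqref{id} is then at most $-R^{2-n}/C$.

We turn to the left side. By \eqref{h1},
\[
E:\nabla X=|E|^2+\tfrac1mE(\nabla\gamma,e_n)\ge\tfrac12|E|^2-C\omega\ly^{n-4},
\]
and the last term contributes $O(\omega)$. In Case 2, \eqref{bubble} shows that $X_n\to2\alpha y_n$ locally uniformly. By \eqref{h1} and dominated convergence,
\[
\int_\HH\chi f^{-n}X_n\partial_nk=(C_2+o(1))\kappa+O(\omega),\qquad C_2=\int_\HH2\alpha y_nF^{-n}>0 .
\]
If $\beta>2$, integration by parts in the tangential variables gives
\begin{align*}
\int_\HH\chi f^{-n}\nabla_Tf\cdot\nabla_Tk&=\frac1{n-1}\int_\HH\chi f^{1-n}\Delta_Tk+O(\varepsilon R^{1-n}),\\
-\int_{\partial\HH}\chi f^{1-n}\nabla_Tf\cdot\nabla_T\gamma&=-\frac1{n-2}\int_{\partial\HH}\chi f^{2-n}\Delta_T\gamma+O(\varepsilon R^{2-n}).
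\end{align*}
By \eqref{h2}, the parts $(\Delta_Tk)_-$ and $(\Delta_T\gamma)_+$ contribute $O(\omega)$. Indeed, $\ly^{-n-2}$ is integrable on $\R^n$ and $\ly^{-n}$ is integrable on $\R^{n-1}$.

If $\beta\le2$, we first replace $k$ and $\gamma$ in these two integrals by their affine Taylor polynomials at $0$. By \eqref{h3} this costs $O(\omega)$. The same integration by parts then leaves only the error terms.

In either case the errors $O(\varepsilon R^{2-n})$ are absorbed by $R^{2-n}/C$. Collecting the nonnegative terms proves the proposition.
\end{proof}

\subsection{Distance to the Nearest Bubble}

\begin{lem}\label{coef}
On $B_R\cap\overline\HH$ we have $|\nabla k|+|\nabla\gamma|\le C\sqrt G\,\ly^{m-1}$. If $\beta>2$, then also $|\Delta_Tk|+|\Delta_T\gamma|\le CG\ly^{n-4}$.
\end{lem}

\begin{proof}
The bound on $\nabla\gamma$ is contained in \eqref{h1}. If $\beta\le2$, then $|\nabla k|\le C\tau\varepsilon\le C\sqrt t$. So let $\beta>2$, and let $P$ be the Taylor polynomial of $k$ at $0$ of degree $\ell$. Then $|\nabla^j(k-P)|\le Ct|y|^{\beta-j}$ for $j\le2$.

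Proposition \ref{obata} gives $\int_{B_1\cap\HH}|\Delta_TP|\le CG$. By equivalence of norms, the coefficients of $\Delta_TP$ are $O(G)$. This proves the bound on $\Delta_Tk$, and the same argument applies to $\gamma$.

Let $|P|$ be the largest modulus of a nonconstant coefficient of $P$. Fix a nonzero $\zeta\in C_c^\infty(B_1\cap\HH)$ with $\zeta\ge0$, and test \eqref{div} with $\zeta\nabla P$. By Proposition \ref{obata},
\[
C^{-1}|P|^2-Ct|P|\le\int\zeta f^{-n}\nabla k\cdot\nabla P\le C\sqrt G\,|P| .
\]
Hence $|P|\le C\sqrt G$. Since $\beta/2\le m$, this handles the terms of $P$ of degree $j\le\beta/2$.

A term of degree $j>\beta/2$ has coefficient at most $C\tau\varepsilon^j\le Ct^{j/\beta}$. By \eqref{contra}, $t^{1/\beta}|y|\le1$ on $B_R$. So the gradient of such a term is at most
\[
Ct^{j/\beta}|y|^{j-1}\le C\sqrt t\,|y|^{\beta/2-1}.
\]
The same inequality with $j=\beta$ handles $k-P$.
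\end{proof}

\begin{lem}\label{near}
There are bubbles $\tilde U$ for the constants $k(0),\gamma(0)$, whose parameters converge to those of $U$, such that
\[
\int_\HH|\chi v^{p+1}-\tilde U^{p+1}|\,\ly^{m-1}+\int_{\partial\HH}|\chi v^{q+1}-\tilde U^{q+1}|\,\ly^{m-1}\le C\sqrt G .
\]
\end{lem}

\begin{proof}
On $\mathcal D^{1,2}(\HH)$, with norm $\|\phi\|=\|\nabla\phi\|_{L^2}$, consider the $C^2$ functional
\[
J(\phi)=\frac12\|\phi\|^2-\frac{k(0)}{p+1}\int_\HH|\phi|^{p+1}+\frac{\gamma(0)}{q+1}\int_{\partial\HH}|\phi|^{q+1}.
\]
The function $\chi v$ solves its Euler--Lagrange equation up to two kinds of errors. By Lemma \ref{coef}, freezing the coefficients produces $O(\sqrt G\ly^{m-n-2})$ in $\HH$ and $O(\sqrt G\ly^{m-n})$ on $\partial\HH$. The cutoff produces $O(R^{-n})$ in both equations, supported where $\eta R\le|y|\le2\eta R$. Note that
\begin{equation}\label{weights}
\ly^{m-n-2}\in L^{\frac{2n}{n+2}}(\R^n),\qquad\ly^{m-n}\in L^{\frac{2(n-1)}n}(\R^{n-1}).
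\end{equation}
The Sobolev and trace inequalities, with Proposition \ref{obata}, give
\[
\|J'(\chi v)\|\le C(\sqrt G+R^{-m})\le C\sqrt G .
\]

By \eqref{vb}, $\chi v\to U$ in $\mathcal D^{1,2}$. Among the bubbles for $k(0),\gamma(0)$ with parameters in a fixed compact neighborhood of those of $U$, let $\tilde U$ be nearest to $\chi v$. Its parameters converge to those of $U$. Thus $\phi=\chi v-\tilde U$ tends to zero and is orthogonal to the tangent space of the family at $\tilde U$.

Let $J_\infty$ be the functional with the limiting constants. Since $J'(\tilde U)=0$,
\[
J'(\chi v)=J_\infty''(U)\phi+o(\|\phi\|).
\]
The operator $J_\infty''(U)$ is a compact perturbation of the identity. By Lemma \ref{nondeg}, its kernel is the tangent space at $U$, which is the limit of the tangent spaces at $\tilde U$. Hence $\|\phi\|\le C\|J'(\chi v)\|\le C\sqrt G$.

On $B_{\eta R}$, the two integrands in the lemma are at most $C\ly^{m-n-3}|\phi|$ and $C\ly^{m-n-1}|\phi|$. By \eqref{weights}, their integrals are $O(\|\phi\|)$. The region outside $B_{\eta R}$ contributes $O(R^{m-n})$, which is $O(\sqrt G)$.
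\end{proof}

\subsection{Rapid Vanishing of the Gradient}

\begin{prop}\label{rapid}
We have $G\le C\omega$ and $\varrho(0)\le C$.
\end{prop}

\begin{proof}
Taking constant tangential vectors $X$ in \eqref{id}, we find
\begin{equation}\label{transl}
\frac{n-1}n\int_\HH\chi v^{p+1}\nabla_Tk-\int_{\partial\HH}\chi v^{q+1}\nabla_T\gamma=O(R^{1-n})=o(G).
\end{equation}

\emph{Step 1: $G\le C\omega$.} This is trivial if $\kappa\ge0$. If $\kappa<0$, then \eqref{h3} lets us replace the two gradients in \eqref{transl} by their values at $0$, with error $O(\omega)$. Divide by $\frac{n-1}n\int\chi v^{p+1}$. By Lemma \ref{near}, the coefficient of $-\nabla_T\gamma(0)$ becomes $\mu(k(0),\gamma(0))+O(\sqrt G)$. Using \eqref{h1}, we get
\[
|\mathcal Y(0)|\le C\omega+C|\nabla\gamma(0)|\sqrt G+o(G)\le C\sqrt{\omega G}+o(G).
\]
Since $G\le\omega+\Lambda|\mathcal Y(0)|$, it follows that $G\le C\omega$.

\emph{Step 2: $\varrho(0)\le C$.} We may assume $\beta>2$. Let $\xi$ be the tangential center of $\tilde U$, which is bounded. The ball $D=B(\xi,R/3)$ contains the support of $\chi$. By \eqref{transl} and Lemmas \ref{coef} and \ref{near},
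\begin{equation}\label{transl2}
\frac{n-1}n\int_{D\cap\HH}\tilde U^{p+1}\nabla_Tk-\int_{D\cap\partial\HH}\tilde U^{q+1}\nabla_T\gamma=O(G).
\end{equation}
In Case 2, the bound on $\nabla\partial_nk$ in \eqref{h2} lets us replace $\nabla_Tk(y)$ by $\nabla_Tk(y',0)$, with error $O(\omega)$.

Let $\psi$ be the restriction of $k$ or $\gamma$ to the space of tangential vectors, and let $s\le R/3$. On the tangential ball of radius $2s$ about $\xi$, write $\psi$ as a harmonic function plus the Newtonian potential of $\Delta_T\psi$. By Lemma \ref{coef}, the gradient of the potential is $O(G(1+s)^{n-3})$. So the mean of $\nabla_T\psi$ over the tangential sphere of radius $s$ about $\xi$ is
\[
\nabla_T\psi(\xi)+O\big(G(1+s)^{n-3}\big).
\]
The function $\tilde U$ is invariant under tangential rotations about $\xi$. The error above is integrable against both weights in \eqref{transl2}, and the mass of these weights outside $D$ is $O(R^{1-n})$. Therefore
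\[
|\nabla_Tk(\xi)-\mu(k(0),\gamma(0))\nabla_T\gamma(\xi)|\le CG .
\]

If $\gamma$ is not constant, then $\tau=1$ and $(k,\gamma)$ stays in a compact set on which $\mu$ is Lipschitz. By Lemma \ref{coef}, evaluating $\mu$ at $(k(\xi),\gamma(\xi))$ instead changes the last expression by $O(\sqrt G)\,O(\sqrt G)$. Thus $|\mathcal Y(\xi)|\le CG$. In Case 2 we also have $|\partial_nk(\xi)|\le CG$, by \eqref{h1} and Proposition \ref{obata}.

Now apply the first inequality of (H3) in Case 1, or of (H4) in Case 2, at $\bar x+\varepsilon\xi$. With Step 1 it gives
\[
t\varrho(\xi)^{\beta-1}\le CG\le Ct(1+\varrho(0))^{\beta-2}.
\]
Since $|\varrho(\xi)-\varrho(0)|\le C$, we conclude that $\varrho(0)\le C$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{T3}}
Propositions \ref{obata} and \ref{rapid} give $R^{2-n}\le CG\le Ct$. This contradicts \eqref{contra}, and Theorem \ref{T3} follows. \qed

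\section{Proof of Theorem \ref{T1}}\label{S4}

Suppose that the left side of \eqref{P} tends to infinity for solutions $u_i$ on $B^+(z_i,3r_i)$, with coefficients $(K_i,c_i)$. Put $N_i=\sup_{B^+(z_i,r_i)}u_i$. The infimum in \eqref{P} is at most $N_i$, so $r_i^mN_i\to\infty$. The selection in Section \ref{S2} gives a blow-up sequence that satisfies \eqref{select}, with $B^+(x_i,d_i)\subset B^+(z_i,2r_i)$.

Apply Theorem \ref{T3} at $x_i+se_n$, where $s$ is the largest distance allowed there. Using $\varepsilon_i\le M_i^{-1/m}$ and then \eqref{select}, we obtain
\begin{align*}
\inf_{B^+(z_i,2r_i)}u_i&\le CM_i\big((\varepsilon_i/d_i)^{n-2}+\varepsilon_i^\beta\big)
\le C\big(M_i^{-1}d_i^{2-n}+M_i^{-\theta}\big)\\
&\le C\big(N_i^{-1}r_i^{2-n}+N_i^{-\theta}\big).
\end{align*}
The left side of \eqref{P} is therefore at most $C\big((r_i^mN_i)^{\theta-1}+r_i^\beta\big)$. This is bounded, because $\theta\le1$ and $r_i\le1$. The contradiction proves Theorem \ref{T1}. \qed

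\section{Energy Estimate}\label{S5}

\begin{proof}[Proof of Corollary \ref{C1}]
If the corollary is false, there are solutions $u_i$ and a point $z\in\overline{B_{1/2}^+}$ such that the energy of $u_i$ tends to infinity in every neighborhood of $z$. It is enough to bound
\begin{equation}\label{mass}
\int K_iu_i^{p+1}+\int_{\partial\R^n_+}|c_i|u_i^{q+1}
\end{equation}
over one fixed neighborhood of $z$. Indeed, testing the equation with $\zeta^2u_i$, for a cutoff $\zeta$, then bounds the Dirichlet integral near $z$ and gives a contradiction. Let $r=1/25$.

Suppose first that $c_i\to-\infty$. The even extension of $u_i$ is superharmonic in $B_1$, so Green's representation gives
\[
\int_{B^+(z,r)}K_iu_i^p+\int_{B(z,r)\cap\partial\R^n_+}|c_i|u_i^q\le C\inf_{B^+(z,2r)}u_i .
\]
Multiplying by $\sup_{B^+(z,r)}u_i$ and using Theorem \ref{T1}, we bound \eqref{mass}.

Suppose now that the $c_i$ are bounded. By elliptic estimates, there are $z_i\to z$ with $u_i(z_i)\to\infty$. Choose $r_i\to0$ with $r_i^mu_i(z_i)\to\infty$. The selection in Section \ref{S2} gives a blow-up sequence with $x_i\to z$. The linear Harnack inequality gives $u_i\ge M_i/C$ on $B^+(x_i,M_i^{-1/m})$. By Lemma \ref{barrier} with $S=2/5$, we have $u_i\ge(CM_i)^{-1}$ on $B^+(z,2r)$. Theorem \ref{T1} then gives $u_i\le CM_i$ on $B^+(z,r)$.

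Thus \eqref{blow} also holds with the fixed radius $d_i=r/2$. Here $\varepsilon_i=M_i^{-1/m}$ and $\beta=n-2$, so Theorem \ref{T3} gives
\[
u_i(x)\le CM_i\big(1+M_i^{1/m}|x-x_i|\big)^{2-n}
\]
on a fixed neighborhood of $z$. This bounds \eqref{mass}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

We construct local solutions that are close to a bubble plus a positive constant. The method is a Lyapunov--Schmidt argument in which an affine function takes care of the solvability conditions.

Let $U$ be a bubble on $\HH$ with $k_0>0$ and $\xi=0$. Put $Z_0=mU+y\cdot\nabla U$, and $Z_j=\partial_jU$ for the tangential directions $j\ge1$. These functions span the tangent space of the family \eqref{bubble} at $U$.

\begin{lem}\label{construct}
Fix $0<s<1/m$. For small $t>0$ let $S=t^{-s}$. Let $k,\gamma$ be functions on $\overline{B_S\cap\HH}$, depending on $t$, with H\"older continuous gradients and
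\[
|k-k_0|+|\gamma-\gamma_0|\le C\min(1,t\ly^{n-2}).
\]
Put
\[
I_j=\int_{B_S\cap\HH}(k-k_0)U^pZ_j-\int_{B_S\cap\partial\HH}(\gamma-\gamma_0)U^qZ_j .
\]
Suppose that, as $t\to0$, $I_0/t\to I>0$ and $I_j=o(t/S)$ for $j\ge1$. Then for small $t$, problem \eqref{veq} has a solution $v$ on $B_S\cap\overline\HH$ with $|v-U|\le Ct$ and $v\ge It/(C(n)a)$.
\end{lem}

\begin{proof}
\emph{The linear problem.} Fix $\nu\in(0,1)$ with $s(1+\nu)<1/m$. For a pair $\mathbf F=(F_1,F_2)$ of functions on $\HH$ and $\partial\HH$, write
\[
\langle\mathbf F,Z\rangle=\int_\HH F_1Z+\int_{\partial\HH}F_2Z,\qquad\|\mathbf F\|_*=\sup\ly^{2+\nu}|F_1|+\sup\ly^{1+\nu}|F_2| .
\]
Let $\mathcal G\mathbf F$ be the decaying solution of $-\Delta\psi=F_1$, $-\partial_n\psi=F_2$, given by the Neumann kernel. Then $\mathcal G$ is bounded from $\|\cdot\|_*$ into the space of continuous functions with norm $\|\psi\|_\nu=\sup\ly^\nu|\psi|$.

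Put $\mathbf V=(pk_0U^{p-1},-q\gamma_0U^{q-1})$. The operator $\mathcal K\psi=\mathcal G(\mathbf V\psi)$ gains H\"older continuity and one power of decay, up to the rate $\ly^{2-n}$. So it is compact, and its fixed points have finite energy. By Lemma \ref{nondeg}, the $Z_j$ form a basis of $\ker(1-\mathcal K)$.

The functionals $\psi\mapsto\langle\mathbf V\psi,Z_j\rangle$ are independent and vanish on the range of $1-\mathcal K$. By the Fredholm alternative they define this range. Also $\langle\mathbf V\mathcal G\mathbf F,Z_j\rangle=\langle\mathbf F,Z_j\rangle$. Hence there is a linear operator $\mathcal T$, defined when $\langle\mathbf F,Z_j\rangle=0$ for all $j$, such that $\psi=\mathcal T\mathbf F$ satisfies
\[
\psi=\mathcal G(\mathbf V\psi+\mathbf F),\qquad\|\psi\|_\nu\le C\|\mathbf F\|_* .
\]

\emph{The nonlinear terms.} Let $\phi$ be continuous on $\overline{B_S\cap\HH}$ with $|\phi|\le Lt$, and put
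\[
\mathbf N(\phi)=\mathbf 1_{B_S}\Big[\big(k(U+\phi)_+^p-k_0U^p,\ \gamma_0U^q-\gamma(U+\phi)_+^q\big)-\mathbf V\phi\Big].
\]
Since $q=1+\frac1m\le2$, the Taylor remainders of the two powers are at most $C(U+|\phi|)^{1/m}|\phi|^q$ and $C|\phi|^q$. Moreover $t^{1/m}\le1/S$ and $|k-k_0|+|\gamma-\gamma_0|\le Ct^{1/m}\ly^2$. Therefore, with constants depending on $L$,
\[
\mathbf N(\phi)-\mathbf N(0)=\mathbf 1_{B_S}\big(O(t^q\ly^{-1}),\,O(t^q)\big).
\]
This difference has norm $O(t^qS^{1+\nu})=o(t)$. Its pairing with $Z_0$ is $O(t^qS)=o(t)$, and its pairing with $Z_j$, $j\ge1$, is $O(t^q\log S)=o(t/S)$. Finally, $\|\mathbf N(0)\|_*\le Ct$ and $\langle\mathbf N(0),Z_j\rangle=I_j$.

\emph{The fixed point.} Choose $b(y)=b_0+\sum_{j\ge1}b_jy_j$, with the sum over tangential directions, so that $\mathbf F=\mathbf 1_{B_S}\mathbf Vb+\mathbf N(\phi)$ is orthogonal to every $Z_j$. By symmetry this linear system is diagonal. By Green's formula, its entries are
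\[
-\int_{\partial B_S\cap\HH}\partial_rZ_0\qquad\text{and}\qquad\int_{\partial B_S\cap\HH}(Z_j\partial_ry_j-y_j\partial_rZ_j).
\]
At infinity, $Z_0\sim-ma|y|^{2-n}$ and $Z_j\sim-(n-2)ay_j|y|^{-n}$. So all entries have nonzero limits, and the first tends to $-C_1a$, where $C_1=m(n-2)|\partial B_1\cap\HH|$. Consequently $b_j=o(t/S)$ for $j\ge1$, and
\[
b=(1+o(1))\frac{It}{C_1a}\qquad\text{uniformly on }B_S .
\]

It follows that $|b|+\|\mathcal T\mathbf F\|_\nu\le C_2t$ for small $t$, with $C_2$ independent of $L$. Take $L=C_2$. The map $\phi\mapsto b+\mathcal T\mathbf F$ preserves the set $\{|\phi|\le Lt\}$. It is continuous, and it is compact by H\"older estimates. Schauder's theorem gives a fixed point $\phi$.

Put $v=U+\phi$. Outside a fixed large ball, $|\mathcal T\mathbf F|\le C_2t\ly^{-\nu}\le b/2$. Inside that ball, $v$ converges uniformly to $U$. So $v\ge b/2>0$ everywhere, and by elliptic regularity $v$ is a classical solution of \eqref{veq}.
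\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
At a point $x_0$, we apply Lemma \ref{construct} to $k(y)=K(x_0+\varepsilon y)$ and, if $x_0\in\Sigma$, to $\gamma(y)=c(x_0'+\varepsilon y')$. The constants $k_0,\gamma_0$ are their values at $0$. Then $u(x)=\varepsilon^{-m}v((x-x_0)/\varepsilon)$ is a solution on $B^+(x_0,3r)$, where $3r=\varepsilon S$. For this solution the left side of \eqref{P} is at least $S^{m(1+\theta)}t/C$. This tends to infinity if
\begin{equation}\label{fail}
sm(1+\theta)>1 .
\end{equation}

In each case below, $(k-k_0)/t$ converges to a function $Q$ that is homogeneous of some degree $d>0$. The quotient $(\gamma-\gamma_0)/t$ converges to a linear function of $y'$, possibly zero, which by symmetry does not contribute to $I$. Since $(p+1)U^pZ_0=\operatorname{div}(yU^{p+1})$, dominated convergence gives
\[
I=-\frac d{p+1}\int_\HH QU^{p+1}.
\]

(a) For $\beta>m$, the hypotheses of Theorem \ref{T1} hold with $\rho=\sigma=|x'|$. Take $x_0=0$ and $t=\varepsilon^\beta$. Then $Q=-|y'|^\beta$, so $I>0$, and $I_j=0$ for $j\ge1$ by symmetry. If $\beta>m$, take $s=1/\beta$. Then $r=\frac13$, and \eqref{fail} reads $\theta>\beta/m-1$. If $\beta\le m$, every $s<1/m$ is allowed, so \eqref{fail} can be arranged for any $\theta>0$.

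(b) Let $x_0$ be the given point and $t=\varepsilon$. Then $Q=\nabla K(x_0)\cdot y$, so $I$ is a positive multiple of $-\partial_nK(x_0)$. For $j\ge1$, Taylor expansion and integration by parts give
\[
I_j=-\varepsilon\Big(\frac{\partial_jK(x_0)}{p+1}\int_\HH U^{p+1}-\frac{\partial_jc(x_0)}{q+1}\int_{\partial\HH}U^{q+1}\Big)+O(\varepsilon^2+\varepsilon S^{1-n}).
\]
As $\frac{p+1}{q+1}=\frac n{n-1}$, the bracket is a multiple of $Y_j(x_0)=0$. Since $1/m\le1$, we have $I_j=o(t/S)$ for every $s<1/m$. Thus \eqref{fail} can be arranged for any $\theta>0$.

(c) Take $\HH=\R^n$ and $t=\varepsilon^2$ at the given point. Then $Q=\frac12\nabla^2K(x_0)(y,y)$, so $I$ is a positive multiple of $-\Delta K(x_0)$. By parity, $I_j=O(\varepsilon^3)$ for $j\ge1$. Since $n\ge5$, we can choose $\frac1{n-2}<s<\min(\frac12,\frac1m)$. Then $\varepsilon S\to0$, $I_j=o(t/S)$, and \eqref{fail} holds with $\theta=1$.

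(d) Theorem \ref{T1} applies with $\beta=n-2$ and $\rho=\sigma=x_n$. Take $x_0=0$, $t=\varepsilon^{n-2}$, $s=\frac1{n-2}$, and $\alpha=1$ in \eqref{bubble}. Then $r=\frac13$, $a=1$, $Q=-y_n^{n-2}$, and $I_j=0$ for $j\ge1$. For $c>0$, $U$ is a fixed radial profile centered at $\frac c{2m}e_n$. Letting $\varepsilon\to0$ with $c$ fixed shows that the best constant in \eqref{har} is at least $I/C(n)$. As $c\to+\infty$, $I$ grows like $c^{n-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The sign conditions are necessary by parts (b) and (c) of Theorem \ref{T2}. Conversely, suppose that they hold. Then $|Y|$ has a positive lower bound on the compact set $\Sigma\cap\{\partial_nK\le0\}$, which gives (H2). If $n\ge5$, then $|\nabla K|$ has a positive lower bound on $\{\Delta K\le0\}$. So (H3) holds with $\rho=|\nabla K|$, and (H4) holds with $\sigma=1$. Now apply Theorem \ref{T1} with $\beta=n-2$.
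\end{proof}

\section{Appendix}

\subsection{The Linearized Equation}
The nondegeneracy of the bubbles is known; see \cite{HL2,ALM} for the half space. We include a short proof that covers all the constants we need.

\begin{lem}\label{nondeg}
Let $U=F^{-m}$ be as in \eqref{bubble}. Suppose that $\phi\in\mathcal D^{1,2}(\HH)$ solves
\[
\Delta\phi+pk_0U^{p-1}\phi=0\ \text{ in }\HH,\qquad\partial_n\phi=q\gamma_0U^{q-1}\phi\ \text{ on }\partial\HH .
\]
Then $\phi$ is a linear combination of the derivatives of $U$ with respect to $\alpha$ and $\xi$.
\end{lem}

\begin{proof}
The Kelvin transform of $\phi$ is a finite-energy solution of the linearized problem at another bubble, so it is smooth up to the origin. Hence $g=F^{m+1}\phi$ satisfies $|\nabla^jg|\le C\ly^{2-j}$. It solves the linearization of \eqref{feq},
\[
F\Delta g+2n\alpha g-n\nabla F\cdot\nabla g=0,\qquad\partial_ng=0\ \text{ on }\partial\HH .
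\]
Differentiating gives $F\nabla\Delta g=nE_g\nabla F$, that is, $\operatorname{div}(F^{1-n}E_g)=0$. Also $E_g(\nabla g,e_n)=0$ on $\partial\HH$. Testing with $\nabla g$ yields
\[
\int_{B_R\cap\HH}F^{1-n}|E_g|^2=O(R^{2-n}).
\]
Thus $E_g=0$, and $g$ is a linear combination of $1$, $|y|^2$ and the tangential coordinates. The constant $1$ is not a solution. So the dimension of the solution space is at most the number of parameters $(\alpha,\xi)$. The derivatives of $U$ in these parameters are independent solutions, and hence they span it.
\end{proof}

\end{document}
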